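# On Definability in Timed Logics: A Schützenberger Theorem for Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a timed property can be expressed in a given timed logic is usually settled by hand, one language at a time. We show that this question is decidable for deterministic timed automata. More generally, given timed automata for a language and for its complement, one can decide whether the language is definable in MITL, MTL, TPTL, or the first-order logic of order and distance, and construct a formula if it is. The logics have past operators and rational constants, and are interpreted over finite timed words. The algorithm rests on a characterisation in the style of Schützenberger's theorem, with two aperiodicity conditions and a third condition that has no untimed counterpart. Our second main result is that Henckell's separation theorem has no timed analogue. For each of these logics, it is undecidable whether two deterministic timed automata can be separated by a formula.

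## 1 Introduction

For untimed words, the expressive power of temporal logic is understood algorithmically. By the theorems of Kamp [20], McNaughton and Papert [21], and Schützenberger [27], a regular language is definable in LTL exactly when its syntactic monoid is aperiodic, and this can be tested. Henckell [14] proved more: one can decide whether some formula separates two given regular languages (see also [26]).

For timed words there are several competing logics. The main ones are Metric Temporal Logic (MTL), its non-punctual fragment MITL [2], and the freeze logic TPTL. Alur and Henzinger [4] conjectured that TPTL is stronger than MTL. Bouyer, Chevalier and Markey [7] proved this for the future fragments. Pandya and Shah [23] proved it with past operators and integer constants, and separated many fragments by Ehrenfeucht–Fraïssé (EF) games. Later work found expressively complete logics [18, 19] and showed that several decidable logics coincide [15]. These results compare one logic with another. They do not tell us whether the property accepted by a given automaton can be written as a formula.

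The closest earlier work on that question is by Chevalier, D'Souza and Prabhakar [9], building on [12]. They show that MTL corresponds to counter-free automata whose guards are themselves temporal operators. This describes the definable languages by the existence of a suitable automaton, without giving a test. Monoids for timed languages were proposed in [8], and first-order definability has been studied for data words with equality [6, 11]. To our knowledge, no decision procedure was known for definability of deterministic timed automata in any of the logics above.

We work with finite timed words, past operators and rational constants. Our main results are the following.

- **Definability is decidable** (Theorem 1). Let $L$ and its complement be given by nondeterministic timed automata. We characterise when $L$ is definable in MITL, MTL, TPTL or first-order logic. The characterisation is the same for all four logics, and it is decidable. It covers deterministic timed automata, the reversal-bounded two-way automata of [3], and MITL with automata modalities [29]. Decidability holds for both strictly and weakly monotonic time.
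- **Separation is undecidable** (Theorem 2). For each of the four logics, one cannot decide whether some formula separates two deterministic timed automata. By contrast, separability by a deterministic automaton with a given number of clocks is decidable [10].

The characterisation identifies three reasons why a language can fail to be definable. It may count modulo some number inside a very short burst of events. It may count modulo some number along a word of bounded density. Or it may depend on the exact time of an event that looks like all its neighbours, because a clock has carried information to that event from arbitrarily far away. We prove that there is no other reason.

Several ingredients come from earlier work. Stacking unit intervals into one untimed word is from [22]. Counting by means of rational constants is from [19, 17]. The use of runs for both a language and its complement is modelled on the theorem of Pin and Weil on unambiguous polynomial closure [25]. Our "pegs" are reached by deterministic next-occurrence and previous-occurrence steps, as in [28] and in the embedding of deterministic freezing into MITL in [23]. The undecidability proof exploits finite precision, in the spirit of [5].

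Section 2 fixes notation, and Section 3 states the characterisation. Section 4 proves that its conditions are necessary, and Section 5 decides the third condition. Section 6 constructs the MITL formula. Section 7 treats separation. Weakly monotonic time is handled in the appendix.

## 2 Timed Logics and Timed Automata

### 2.1 Preliminaries

A *timed word* over $\Sigma$ is a non-empty finite sequence of events $(\sigma_1,\tau_1)\cdots(\sigma_n,\tau_n)$ with real time stamps $\tau_1<\dots<\tau_n$. All our languages are invariant under translation of time, so we do not insist on $\tau_1=0$.

For an interval $J$, let $w|J$ be the untimed word formed by the events of $w$ in $J$. To *re-time* these events is to give them new time stamps in $J$, in the same order. A set of times or events is *$K$-sparse* if every interval $[t,t+1]$ contains at most $K$ of its elements.

Write $u\equiv_q v$ if the untimed words $u,v$ satisfy the same FO[<] sentences of quantifier rank $q$. We use the following classical facts.

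- **(U1)** The relation $\equiv_q$ is a congruence of finite index, and $u^n\equiv_q u^{n+1}$ for $n\ge 2^q$.
- **(U2)** A regular language is FO[<]-definable, or *star-free*, iff it is recognised by a finite aperiodic monoid, iff its syntactic monoid is aperiodic [21, 27].
- **(U3)** Every FO[<] formula with one free variable is equivalent to an LTL formula with until and since [20].
- **(U4)** Let $s,t$ belong to a finite aperiodic monoid $N$. At most one $x\in tN\cap Ns$ satisfies $s,t\in NxN$. Indeed, such an $x$ is $\mathcal R$-equivalent to $t$ and $\mathcal L$-equivalent to $s$, and $\mathcal H$ is trivial [24].

### 2.2 Timed Logics

MTL is built from letters, Boolean connectives, and the strict modalities $\mathsf U_I$ and $\mathsf S_I$. Here $I$ is an interval whose ends are non-negative rationals or $\infty$. The formula $\phi\,\mathsf U_I\,\psi$ holds at position $i$ if $\psi$ holds at some $j>i$ with $\tau_j-\tau_i\in I$, and $\phi$ holds strictly between them. The modality $\mathsf S_I$ is symmetric. We put $\mathsf F_I\phi=\top\,\mathsf U_I\,\phi$ and $\mathsf P_I\phi=\top\,\mathsf S_I\,\phi$. A word satisfies a formula if its first position does. MITL is the fragment without singleton intervals.

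The logic FO has variables ranging over positions, and atoms $a(x)$, $x<y$, $\tau_y-\tau_x<c$ and $\tau_y-\tau_x=c$ for rational $c$. About TPTL with until, since and rational constants we need only the standard inclusions
$$\mathrm{MITL}\subseteq\mathrm{MTL}\subseteq\mathrm{TPTL}\subseteq\mathrm{FO}.$$

### 2.3 Timed Automata

We use the nondeterministic timed automata of [1], with guards comparing clocks to constants. We may assume that there is a clock, that the initial location is never re-entered, and that the transitions leaving it have no guard and reset all clocks.

The languages of timed automata are effectively closed under intersection, and their untimed projections are effectively regular [1]. Every MITL formula can be translated into a timed automaton [2, 3]; see [16] for the present semantics.

Several timed words and finite sets of marker times can be *superposed* into one timed word, whose letters say what happens on each track. An automaton for one track can skip the events of the others. One clock suffices to check that consecutive markers on a track are one time unit apart.

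A *complementary pair* for $L$ consists of automata $\mathcal A$ for $L$ and $\mathcal B$ for its complement. A deterministic automaton yields such a pair. Until Section 7, fix a complementary pair. After a change of time unit, its constants are integers in $[0,M]$, where $M\ge1$. A *run on $w$* means an accepting run of whichever of $\mathcal A,\mathcal B$ accepts $w$.

For a run $\pi$, let $T(\pi)$ consist of the integers and of all times $t+c$ such that $c\in\{0,\dots,M\}$ and $t$ is the first or last reset of some clock in some interval $[i,i+1)$, $i\in\mathbb Z$. This set is $\kappa$-sparse for $\kappa=2+4k(M+1)$, where $k$ bounds the number of clocks. An open interval is *free* for $\pi$ if it is disjoint from $T(\pi)$.

**Lemma 1.** *Let $J$ be free for $\pi$. Replace the path that $\pi$ takes during $J$ by any path with the same ends that uses only transitions of the old path. Give it any increasing time stamps in $J$. The result is an accepting run $\pi'$ with $T(\pi')=T(\pi)$. In particular, re-timing the events in $J$ preserves membership in $L$.*

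*Proof.* We have $J\subseteq(i,i+1)$ for some integer $i$, and $J$ does not contain the first event. We may assume that $J$ contains some event.

A clock that is reset in $J$ is also reset before $J$ and after $J$ within $[i,i+1)$. Between those two resets its value lies in $(0,1)$ in both runs, and elsewhere its value is unchanged.

Consider any other clock, last reset at a time $t$ before $J$. If $t\ge i$, its value lies in $(0,1)$ throughout $J$. Otherwise $t$ is the last reset in its unit interval, so no $t+c$ with $c\le M$ lies in $J$.

Hence a guard that held at some event of $J$ holds at every event of $J$ in the new run. Guards outside $J$ are unaffected, and so are first and last resets. ∎

## 3 A Characterisation of Definability

### 3.1 Bursts

An open interval $J$ of length less than 1 is *isolated* in $w$ if $J+c$ contains no event for any integer $c$ with $0<|c|\le M$. For $u,v\in\Sigma^+$, put $u\sim v$ if the following holds. Whenever two timed words agree outside an isolated interval, and spell $u$ and $v$ inside it, they are both in $L$ or both outside $L$.

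**Lemma 2.** *The relation $\sim$ is a congruence of finite index, and its quotient is computable.*

*Proof.* Let $\nu$ range over maps from clocks to the intervals $(0,1),\dots,(M-1,M),(M,\infty)$. The *profile* of $u$ is the set of tuples $(\ell,\nu,\ell',X)$ for which $\mathcal A$ has a path from $\ell$ to $\ell'$ such that:

- the path reads $u$ and resets exactly the clocks in $X$;
- its guards hold when each clock $x$ has a value in $\nu(x)$ until its first reset, and in $(0,1)$ afterwards.

If $J$ is isolated, the distance from a point of $J$ to an event outside $J$ compares with $0,\dots,M$ in a way that does not depend on the point. So words with equal profiles are related by $\sim$. In particular $\sim$ is reflexive, which says that the timing inside $J$ is irrelevant.

Symmetry and transitivity are immediate. Subintervals of isolated intervals are isolated, so $\sim$ is a congruence. Its index is finite because there are finitely many profiles.

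To decide $u\sim v$, superpose a word accepted by $\mathcal A$, a word accepted by $\mathcal B$, and markers for the ends of the intervals $J+c$. A timed automaton checks that they form a counterexample, and its emptiness is decidable. The classes can now be generated from the letters. ∎

The *burst monoid* $N$ is $\Sigma^+/{\sim}$ with a new identity 1. The image of a word in $N$ is its *type*. Only the empty word has type 1.

### 3.2 Codes

Let $m,W$ be positive integers. The *$(m,W)$-class* of a distance records how it compares with each multiple of $1/m$ in $[0,W]$. The *$(m,W)$-code* of a timed word is the untimed word whose $i$-th letter consists of $\sigma_i$ and the list of classes of $\tau_i-\tau_{i-1},\ \tau_i-\tau_{i-2},\dots$, for as long as these distances are at most $W$.

By *code* alone we mean the $(1,M)$-code. Words with the same code satisfy the same guards, so they agree on membership in $L$.

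Let $\mathrm{Code}_K(L)$ be the set of codes of the $K$-sparse words of $L$. Its alphabet is finite. It is effectively regular, since a timed automaton with $KM+1$ clocks, reset in rotation, can check that a word is $K$-sparse and labelled by its own code.

**Lemma 3.** *Suppose two timed words have the same $(m,W)$-code. Any extension of the first by earlier or later events can be matched by an extension of the second, so that the codes remain equal.*

*Proof.* Consider the points $\tau_i+c$, where $c$ is a multiple of $1/m$ in $[0,W]$. They are ordered in the same way in both words. Put a new last event in the same position relative to these points, and repeat. Earlier events are symmetric. ∎

### 3.3 Hidden Tests

If $Q$ is an open interval of length less than 1 and $j\in\mathbb Z$, we call $Q+j$ its *layer* $j$.

**Definition 1.** Let $R,n\ge1$. An *$(R,n)$-hidden test* consists of words $w\in L$ and $w'\notin L$, and an open interval $Q$ of length less than 1, cut by $2n$ points into consecutive open *cells* $Q_{-n},\dots,Q_n$. We require the following.

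- The word $w'$ arises from $w$ by moving one event within $Q_0$, without changing the order of events.
- In each layer $|j|\le R$, no event lies on the boundary of a cell, and the words $w|(Q_i+j)$ for $-n\le i\le n$ all have the same idempotent type $e_j$.

So the time of one event decides membership, although the burst monoid cannot tell the cell of that event from the cells around it, in any nearby layer.

The *flanks* of a test are the two open intervals that remain when the closure of $Q_0$ is removed from $Q$. A test, together with runs on $w$ and $w'$, is *free* if both flanks are free for both runs in every layer $|j|\le R$. Put
$$h=2\kappa(2R+1).$$
These layers contain at most $h$ points of $T(\pi)\cup T(\pi')$, for any two runs $\pi,\pi'$.

**Lemma 4.** *If there is an $(R,(h+1)n)$-hidden test, then there is a free $(R,n)$-hidden test.*

*Proof.* Choose runs on both words. For some $g\in\{0,\dots,h\}$, the two open intervals spanned by the cells with $gn<|i|\le(g+1)n$ are free in all layers. Discard the cells outside them, and merge the cells between them. The types are preserved because they are idempotent. ∎

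### 3.4 The Main Theorem

**Theorem 1.** *Let $L$ be given by a complementary pair, and let $\mathcal G$ be any of MITL, MTL, TPTL and FO. Then $L$ is definable in $\mathcal G$ if and only if the following conditions hold.*

- **(C1)** *The burst monoid of $L$ is aperiodic.*
- **(C2)** *The language $\mathrm{Code}_K(L)$ is star-free for every $K$.*
- **(C3)** *For some $R$ and $n$, there is no $(R,n)$-hidden test.*

*It is decidable whether this is the case. If so, an MITL formula for $L$ can be computed.*

For example, the set of words of even length violates (C1). The set of words of even length with all delays equal to 1 violates (C2).

For (C3), take the words that have an event at each integer distance from their first event, up to their end. Here all non-empty bursts have the same type. To obtain hidden tests, place events on a fine regular lattice that includes the integers, and move an event at an integer time far from both ends.

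*Remark.* The automaton for the complement cannot be dropped. Given a timed automaton for $L_0$, consider the words $w\#^n$, $n\ge1$, such that $w\in L_0$ or $n$ is even. This language is definable if $L_0$ is universal. Otherwise it is not, by the proof of Proposition 1 below. Universality is undecidable [1]. Reductions of this kind are standard [13].

## 4 EF Games and Necessity of the Conditions

Let $\phi$ be an FO sentence of quantifier rank $q$. Choose integers $m$ and $W\ge M$ so that its constants are multiples of $1/m$ in $[-W,W]$. Put $R_\phi=2^q(W+1)$.

Let $Q$ be an open interval of length at most $1/m$, and let $d$ range over the multiples of $1/m$ with $|d|\le R_\phi$. The *stack* of $w$ over $Q$ is an untimed word. It has one position for each $t\in Q$ such that some $t+d$ carries an event. The letter at that position lists these $d$, with the letters of their events.

**Lemma 5.** *If $w,w'$ agree outside $Q$ and their stacks over $Q$ are $\equiv_q$-equivalent, then they agree on $\phi$.*

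*Proof.* We give Duplicator a strategy in the $q$-round EF game. Say that a time has *height* $|d|$ if it lies in $[\inf Q,\inf Q+1/m)+d$, for a multiple $d$ of $1/m$.

With $k$ rounds left, Duplicator keeps numbers $0\le a<b\le R_\phi$ with $b-a\ge2^k(W+1)$. Every pebble is either *inner*, of height at most $a$, or *outer*, of height at least $b$. Initially $a=0$ and $b=R_\phi$. If Spoiler plays at a height between $a$ and $b$, she first moves the nearer of the two numbers to that height.

She answers an inner pebble at $t+d$, with $t\in Q$, by $t'+d$, where $t'$ is her answer to $t$ in the game on the stacks. She answers any other pebble by the event with the same time stamp.

Letters are preserved, so it remains to check pairs of pebbles. For two pebbles answered through the stacks, the atomic relations depend only on the two values of $d$ and the order of the two values of $t$. Two pebbles of the other kind keep their time stamps.

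In a mixed pair, suppose first that the second pebble is outer. Then the two are more than $W$ apart, in the same order, in both words. Otherwise the second pebble lies outside $Q+\frac1m\mathbb Z$, and its relation to $t+d$ is the same for all $t\in Q$. ∎

For the rest of this section, assume that $\phi$ defines $L$.

**Proposition 1.** *Condition (C1) holds.*

*Proof.* Let $n=2^q$, and consider words that spell $u^n$ and $u^{n+1}$ in an isolated interval $J$ and agree elsewhere. Re-time both bursts into a tiny $Q\subseteq J$ such that $Q+\frac1m\mathbb Z$ contains no other event. Their stacks are copies of $u^n$ and $u^{n+1}$. By Lemma 5 and (U1), $u^n\sim u^{n+1}$. ∎

**Proposition 2.** *Condition (C3) holds with $R=R_\phi$.*

*Proof.* Suppose not. Let $p=2^q+1$ and $n=p(hp+1)$. By Lemma 4 there is a free $(R,n)$-hidden test. Put $y_j=w|(Q_0+j)$.

*Making the cells identical.* In each cell $Q_i$ with $i\ne0$, choose disjoint open intervals $J_{i,-R}<\dots<J_{i,R}$ whose integer translates contain no event. By Lemma 1 we may move the events of $Q_i+j$ into $J_{i,j}+j$, in both words. These intervals are now isolated, so we may replace the contents of each by $y_j$, which has the same type.

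We still have $w\in L$ and $w'\notin L$. Taken over the integer layers $|j|\le R$, all non-central cells now have the same stack $Z$. Let $Y$ and $Y'$ be the stacks of the central cell in $w$ and in $w'$.

*Designing the words.* Choose runs on the new words. All but at most $h$ cells are free for both runs in all layers. So there is a positive $g\le hp+1$ such that all the cells $Q_{ig}$ with $0<|i|\le p$ are free. Indeed, each exceptional cell rules out at most $p$ values of $g$.

In both words, re-time each of these cells, in all layers, into an affine copy of the central cell of $w$. Make one exception: in $w$, turn $Q_g$ into a copy of the central cell of $w'$.

We obtain $w_1\in L$ and $w_2\notin L$. They agree outside the interval $Q'$ spanned by $Q_{-pg},\dots,Q_{pg}$. With $V=Z^{g-1}$, their stacks over the integer layers of $Q'$ are
$$(YV)^{p+1}\,Y'\,(VY)^{p-1}\qquad\text{and}\qquad(YV)^{p}\,Y'\,(VY)^{p}.$$
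These are $\equiv_q$-equivalent by (U1).

*Emptying the other layers.* Choose $t_0$ so that $t_0+\mathbb Z$ misses all events and the closure of $Q'$. There is then an increasing bijection $f$ of $\mathbb R$, with $f(t+1)=f(t)+1$, that maps $Q'$ and all events into $(0,1/m)+\mathbb Z$.

Applying $f$ preserves codes, and hence membership in $L$. Afterwards the translates of $f(Q')$ by non-integer multiples of $1/m$ contain no events. By Lemma 5 the two words agree on $\phi$, a contradiction. ∎

For (C2) we must pump a code in a way that is also periodic for the finer constants of $\phi$. We do this by averaging.

Fix $p\ge1$. A *periodic system* is a set of constraints $\tau_k-\tau_i\in I$, with $I$ an interval, that is invariant under shifting both indices by $p$. An *$n$-solution* is a vector $(\tau_1,\dots,\tau_{np})$ satisfying the constraints on these unknowns. The system is *solvable* if it has an $n$-solution for every $n$.

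**Lemma 6.** *Take a solvable periodic system, and let $f_s(\tau)=\tau_{k+sp}-\tau_{i+sp}-c$ for $s\ge0$, where $i\le p$ and $i<k$. The system remains solvable after adding one of the families "all $f_s>0$", "all $f_s<0$" and "all $f_s=0$".*

*Proof.* Suppose that neither of the first two extensions has an $\ell$-solution. Let $S\subseteq\{0,\dots,\ell-1\}$ be the set of $s$ for which $f_s$ is defined on $\ell$-solutions. Take an $n$-solution $\tau$ of the given system, with $n>2\ell$. Let $\tau^{(t)}$ be $\tau$ without its first $tp$ entries.

Convex combinations of $\tau^{(0)},\dots,\tau^{(n-\ell)}$, truncated to $\ell p$ entries, are $\ell$-solutions. So no convex combination of the columns of the matrix $(f_{s+t}(\tau))_{s\in S,\ t\le n-\ell}$ is strictly positive, and none is strictly negative. By the minimax theorem there are probability vectors $\lambda,\mu$ on $S$ with
$$\sum_s\lambda_sf_{s+t}(\tau)\le0\le\sum_s\mu_sf_{s+t}(\tau)\qquad(0\le t\le n-\ell).$$
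Now $\bar\tau=\sum_{s,s'}\lambda_s\mu_{s'}\tau^{(s+s')}$, truncated, is an $(n-2\ell)$-solution. Summing first over $s$ gives $f_t(\bar\tau)\le0$. Summing first over $s'$ gives $f_t(\bar\tau)\ge0$. As $n$ is arbitrary, the third extension is solvable. ∎

**Proposition 3.** *Condition (C2) holds.*

*Proof.* Call the $(m,W)$-code the *fine code*, and put $H=KW$. In a $K$-sparse word, events at least $H$ positions apart are more than $W$ apart in time. So on such words $\phi$ is equivalent to an FO[<] sentence about the fine code.

Suppose $uv^nz\in\mathrm{Code}_K(L)$ for infinitely many $n$, where $p=|v|\ge1$. We show that for large $n$, membership of $uv^nz$ implies that of $uv^{n+1}z$. Then every such sequence has eventually constant membership, so the syntactic monoid is aperiodic.

The letters of $v$ prescribe the class of each distance inside the factor $v^n$. This is a solvable periodic system. By finitely many applications of Lemma 6, extend it to a solvable system that prescribes the $(m,W)$-class of every distance between events at most $H$ positions apart. Let $x$ and $x'$ be the timed words given by an $n$-solution and an $(n+1)$-solution of the extended system.

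Let $n$ be large, and let $w\in L$ have code $uv^nz$. Its middle part has the same code as $x$. By Lemma 3, $x$ extends on both sides to a word $w_1$ with the same code as $w$. So $w_1\in L$.

The first $H$ events of $x$ and of $x'$ have the same fine code, and so do the last $H$. Apply Lemma 3 to these two ends separately, now for fine codes. This extends $x'$ to a word $w_2$ in the same way as $x$ was extended.

Each letter of a fine code depends only on its event and the $H$ events before it. Hence $w_2$ is $K$-sparse, and the fine codes of $w_1,w_2$ have the forms $\tilde u\tilde v^{\,n-H}\tilde z$ and $\tilde u\tilde v^{\,n-H+1}\tilde z$. By (U1), $w_2\in L$. Its code is $uv^{n+1}z$. ∎

## 5 Detecting Hidden Tests

**Proposition 4.** *Condition (C3) is decidable. If it holds, suitable $R$ and $n$ can be computed.*

*Proof.* Call a free $(R,1)$-hidden test *pumpable* if, in every layer, each of its two runs enters and leaves $Q_{-1}$ in the same location, and likewise for $Q_1$.

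A pumpable test yields $(R,n)$-hidden tests for all $n$. By Lemma 1, we just replace the contents of each side cell by $n$ compressed copies.

Conversely, let $\ell=(|\mathcal A|\,|\mathcal B|)^{2R+1}$, where $|\cdot|$ counts locations. Suppose there is an $(R,(h+1)\ell)$-hidden test. Lemma 4 gives a free $(R,\ell)$-hidden test. At each cell boundary, record the locations of both runs in all layers. On each flank, two of the $\ell+1$ boundaries have the same record. Take the intervals between these pairs as side cells, and everything between the two side cells as the central cell. This is a pumpable test.

So (C3) fails exactly when pumpable tests exist for all $R$.

Allow the layers of a pumpable test to range from $-R_1$ to $R_2$. Superpose its two words, their runs, markers for the integers, and markers for the cell boundaries, and distinguish layer 0. A single timed automaton, independent of $R_1$ and $R_2$, recognises these superpositions up to translation. It works as follows.

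- It simulates $\mathcal A$ and $\mathcal B$, and checks that each marker track has period 1.
- In its finite control it checks the order of the markers, the single moved event, the types of the cells and the locations at their boundaries.
- It checks freeness with extra clocks. For each clock of $\mathcal A$ and $\mathcal B$, these remember the first and last reset in each of the latest $M+1$ unit intervals.

Untiming, and erasing all but one letter per layer, shows that
$$\{x^{R_1}yx^{R_2}:\text{some pumpable test has layers }-R_1,\dots,R_2\}$$
is effectively regular. This set is closed under decreasing either exponent. Let a finite automaton for it have $S$ states.

If the automaton accepts $x^Syx^S$, then pumping on both sides gives tests for all $R$. Otherwise (C3) holds with $R=S$ and $n=(h+1)\ell$. ∎

## 6 Embedding into MITL

**Proposition 5.** *Suppose that (C1) holds and that there is no $(R,n)$-hidden test. Then one can compute a number $K$ such that $L$ is MITL-definable whenever $\mathrm{Code}_K(L)$ is star-free.*

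The plan is to turn each word $w$ into a $K$-sparse word $w^*$ without changing membership in $L$. We then show that MITL, evaluated on $w$, can determine whether the code of $w^*$ belongs to a given star-free language.

### 6.1 Colours

A *pattern* is a pair $(s,t)\in N\times N$ with $s\ne1$. An *occurrence* of it is a factor $uv$ in which $u$ has type $s$ and $v$ has type $t$. The point between $u$ and $v$ is the *cut* of the occurrence.

A position has *colour* $p$ if a minimal occurrence of the pattern $p$ starts there, that is, one with no proper factor that is also an occurrence. Every position has at least one colour. Colours depend only on the untimed word. By (C1) and (U2), they are FO[<]-definable.

Choose $d$ so that, for each pattern, the words containing it are accepted by a deterministic automaton with at most $d$ states. Put $D=2d+2$.

Let $v$ be a factor of a word, and let $C\ne\emptyset$ be the set of colours of its positions. A factor of $v$ is *rich* if it shows every colour in $C$. It is *very rich* if it is a concatenation of $D$ rich factors.

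**Lemma 7.** *Suppose $v$ has a very rich factor. There are a pattern $p_C=(s,t)$ with $t\neq1$ and a type $e_C$, both depending only on $C$, such that:*

1. *$p_C$ occurs in every very rich factor of $v$;*
2. *the factor between the cuts of two disjoint occurrences of $p_C$ in $v$ has type $e_C$;*
3. *the type of the prefix of $v$ before the cut of an occurrence of $p_C$ does not depend on the occurrence, and neither does the type of the suffix after it.*

*Proof.* Let minimal occurrences of one pattern start at $x_0<\dots<x_d$ and end at $y_0<\dots<y_d$. We claim that $y_0<x_d$. Otherwise, start the automaton for the pattern at each $x_i$. Two of these runs are in the same state just before $y_0$, so they first accept at the same position. But the run from $x_i$ first accepts at $y_i$, a contradiction.

Thus every pattern of $C$ occurs in any concatenation of $d+1$ rich factors. Conversely, a pattern that occurs in $v$ belongs to $C$. So $U=\{s:(s,1)\in C\}$ is the set of types of non-empty factors of $v$.

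Call $s\in U$ *full* if $s\in NuN$ for all $u\in U$. The two halves of a very rich factor have full types. So $C$ contains a pair of full types. Fix one such pair as $p_C=(s,t)$. This gives (1).

By (U4), an element of $U$ is determined by a full left divisor and a full right divisor. The type in (2) has left divisor $t$ and right divisor $s$, which proves (2).

For (3), let $a$ and $a'$ be the types of the shorter and the longer prefix. The type $a$ is full. Both $a$ and $a'$ have left divisor $a$ and right divisor $s$, so $a=a'$. Suffixes are symmetric. ∎

### 6.2 Intervals Whose Timing Is Irrelevant

Put
$$r=\bigl(h+(2R+1)|N|^2+1\bigr)(n+1)D.$$
An open interval $I$ is *deep* in $w$ if there are open intervals $I\subseteq I_0\subseteq\dots\subseteq I_r$ of length less than 1 with the following property. For all $i<r$ and $|j|\le R$, each colour present in $I_i+j$ is present in both the left part and the right part of $(I_{i+1}\setminus I_i)+j$.

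**Lemma 8.** *Re-timing the events in a deep interval preserves membership in $L$.*

*Proof.* Any re-timing is a sequence of moves of single events: pass through the pointwise minimum of the two timings. The same intervals witness depth throughout. So suppose that $w\in L$ and $w'\notin L$ differ by one such move in $I$. Choose runs $\pi,\pi'$ on them.

Call an index $i<r$ *bad* if, for some $|j|\le R$, one of the following holds:

- $(I_{i+1}\setminus I_i)+j$ meets $T(\pi)\cup T(\pi')$;
- $I_{i+1}+j$ shows more colours than $I_i+j$.

At most $h+(2R+1)|N|^2$ indices are bad. So there are $a<b$ with $b-a=(n+1)D$ and no bad index in $[a,b)$.

Consider a layer $j$ for which $v=w|(I_b+j)$ is non-empty, with colour set $C$. Each side of $(I_b\setminus I_a)+j$ contains $n+1$ disjoint very rich factors of $v$. In each of them choose an occurrence of $p_C$, and a time strictly between the two events at its cut.

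The $2n+2$ chosen times bound $2n+1$ intervals. By Lemma 7(2), the contents of each have type $e_C$. The same holds for two adjacent intervals together, so $e_C$ is idempotent.

In an empty layer, choose any $n+1$ times in the interior of each side. There is room for them because layer 0 is not empty.

The interiors of all these sides are free for both runs. Re-time them, identically in both words, by increasing bijections that carry the chosen times of layer $j$ to those of layer 0 plus $j$. By Lemma 1, the result is an $(R,n)$-hidden test. This is a contradiction. ∎

### 6.3 Pegs

Call a relation on positions *definable* if a single FO[<] formula, with MITL formulas as unary predicates, defines it in all words. By (U3), every definable set of positions is defined by an MITL formula. A definable set is *sparse* if it is $k$-sparse in all words, for some $k$. All the bounds below are computable.

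**Lemma 9.** *Let $Z$ be definable and sparse, and let $c$ be rational. The relations "$z\in Z$ and $\tau_z-\tau_x<c$" and "$z\in Z$ and $\tau_z-\tau_x\le c$" are definable.*

*Proof.* By symmetry and Boolean closure, it suffices to treat $c>0$ and $x<z$. Let $Z$ be $k$-sparse. Split $Z$ into maximal sequences in which consecutive elements are less than $1/k$ apart. Each sequence has at most $k$ elements. The set $Z_i$ of $i$-th elements of sequences is definable, using $\mathsf P_{(0,1/k)}Z$. Its elements are at least $1/k$ apart.

Partition $(0,c)$, or $(0,c]$, into non-singleton rational intervals $J$ shorter than $1/k$. The number of elements of $Z$ within the required distance after $x$ is the number of pairs $(i,J)$ such that $\mathsf F_JZ_i$ holds at $x$. Finally, $z$ is within that distance iff the number of elements of $Z$ among the positions $x+1,\dots,z$ is at most this bounded number. ∎

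Call a set of times *tame* if it is a finite union of sets $\{\tau_z+c:z\in Z\}$, with $Z$ definable and sparse and $c$ rational.

Let $X$ be tame and $B$ definable. Consider the events that are the first $B$-event after some point of $X$. By Lemma 9 they form a definable set. This set is sparse, since all but the first of its events in a unit interval come from distinct points of $X$ in that interval. The same holds for "at or after", and in the past direction.

Put $\theta=1/(23r)$ and $\delta=\theta/(D+1)$. An *anchor* is an event that satisfies
$$p\wedge(\neg\mathsf F_{(0,\delta]}\,p\ \vee\ \neg\mathsf P_{(0,\delta]}\,p)$$
for some colour $p$. The anchors form a definable sparse set that includes the first and last events. Stepping from one event of a colour to the next shows:

> (†) In an open interval without anchors, each colour that is present is present in every closed subinterval of length $\delta$.

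Define
$$X_0=\{\tau_x+i\theta:\ x\text{ is an anchor},\ i\in\mathbb Z,\ |i\theta|\le R+2\}.$$
Obtain $X_{i+1}$ from $X_i$ as follows. For each $t\in X_i$, each $|j|\le R$ and each colour $p$, add the least $t'>t$ and the greatest $t'<t$ such that $t'+j$ carries an event of colour $p$, when these exist. Let $X=X_r+\{-R,\dots,R\}$. All these sets are tame.

The *pegs* are the last event at or before $t$ and the first event at or after $t$, for all $t\in X$. They include the anchors. They form a definable set that is $K_0$-sparse for a computable $K_0$.

A *gap* is the open interval between two consecutive pegs. A gap that contains an event contains no point of $X$. Such a gap is *remote* if its distance from every anchor is at least $R+2$, and *pinned* otherwise. A remote gap of length at least $2\theta$ is *wide*.

### 6.4 The Sparse Normal Form

*Cutting the gaps.* In each wide gap $(a,b)$, choose a *grid*
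$$a=g_0<g_1<\dots<g_k<g_{k+1}=b$$
with steps in $[\theta,2\theta)$. We specify the choice later. Let $C$ be the colour set of the gap. By (†), the factor in each $(g_{i-1},g_i)$ is very rich. For $1\le i\le k$, choose an occurrence of $p_C$ there, and a time $c_i$ strictly between the two events at its cut.

The times $c_i$ divide the gap into $k+1$ open *pieces*. We assign them the *posts* $g_0,\dots,g_k$, in this order. Every other gap that contains an event is a single piece, whose post is its left end. Pegs without a piece also count as posts. Each piece is shorter than $4\theta$ and contains the times immediately after its post.

**Lemma 10.** *Every piece is deep, and remains so after any re-timing inside pieces.*

*Proof.* Let the piece be a pinned gap. Take the components of $\mathbb R\setminus X_r,\dots,\mathbb R\setminus X_0$ that contain it. The last has length at most $\theta$.

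Let $(a',b')\subseteq(a,b)$ be the components for $X_{i+1}$ and $X_i$, and suppose that colour $p$ is present in $(a',b')+j$. The least $t'>a$ with a $p$-event at $t'+j$ is smaller than $b'$ and belongs to $X_{i+1}$. So it lies in $(a,a']$. The right side is symmetric.

Thus these components witness depth. Their ends, in all layers $|j|\le R$, belong to $X$. No piece meets $X$, so the witness survives re-timing.

Now let the piece $I$ lie in a remote gap. Obtain $I_i$ by widening $I$ by $9\theta i$ at each end. Then $I_r$ is shorter than $4\theta+18r\theta<1$. There is no anchor at distance less than $R+2$ from $I$, and re-timing moves each event by less than $4\theta$.

So a colour present in $I_i+j$ after re-timing was originally present in this anchor-free interval. By (†), it was present in the middle ninth of each side of $(I_{i+1}\setminus I_i)+j$. It is therefore still present in that side. ∎

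*Constructing $w^*$.* List the posts as $t_1<t_2<\cdots$. For a small $\varepsilon>0$, move the events of the piece with post $t_i$ into
$$J_i=(t_i+i\varepsilon,\ t_i+(i+1)\varepsilon).$$
Doing this one piece at a time preserves membership, by Lemmas 8 and 10. For small enough $\varepsilon$, every $J_i$ is then isolated. Replace its contents by a fixed shortest word of the same type, which has length at most $|N|$. Call the result $w^*$.

Whatever the grids, $w^*$ is $K$-sparse for
$$K=2(K_0+1/\theta+1)(|N|+1).$$
This is the number promised in Proposition 5. We have shown that
$$w\in L\iff\text{the code of }w^*\text{ belongs to }\mathrm{Code}_K(L).\tag{1}$$

For small $\varepsilon$, the class of the distance between two events of $w^*$ can be read off from their posts. Events with the same post are less than 1 apart. If the posts are a non-integer distance apart, the events inherit the class of that distance. If the posts are a positive integer $c$ apart, then the distance between the events is:

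- exactly $c$, if both are pegs;
- slightly less than $c$, if only the later one is a peg;
- slightly more than $c$, if the later one is not a peg.

So the part of the code belonging to a post depends only on the posts at most $M$ before it, itself included. From these it needs the classes of their distances, the letters of the pegs among them, and the types of their pieces.

*Choosing the grids.* Assume now that $\mathrm{Code}_K(L)$ is star-free, say a union of $\equiv_q$-classes. Put $\Lambda=4M+10+2^q$. A wide gap $(a,b)$ is *long* if $b-a>\Lambda$.

In a wide gap that is not long, use $b$ and the points $a+i\theta$ in $[a,b-\theta]$.

In a long gap, use three arithmetic progressions of step $\theta$. The first runs from $a$ to $a+M+1$, and the last from $b-M-1$ to $b$. The middle one is separated from each of them by a *seam*, a step of length strictly between $\theta$ and $2\theta$. This is possible because the sum of the two seams can take any value modulo $\theta$. The middle progression spans more than $2M+2^q$ time units.

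*Labelling the pegs.* Let $H=K_0M$. The *label* of a peg $z$ records:

- its letter, and whether the following gap is absent, empty, pinned or remote;
- the type of that gap and, if it is wide, its colour set and the two types of Lemma 7(3);
- how the distances from $z$ to the next peg and to the $H$ preceding pegs, where these exist, compare with the multiples of $\theta$ up to $3\Lambda$.

There are finitely many labels. Each is definable, by (C1) and Lemma 9. Let $s_z$ be the factor of the code of $w^*$ that belongs to $z$ and the gap after it.

**Lemma 11.** *The $\equiv_q$-class of $s_z$ is determined by the labels of $z$ and of the $H$ preceding pegs.*

*Proof.* By Lemma 7, the labels give the types of all pieces. In a wide gap these are the prefix type, then $e_C,\dots,e_C$, then the suffix type. The labels also give the number of pieces in any gap that is not long.

Call a post *attached* unless it lies on a middle progression. An attached post is obtained from an end of its gap by adding a known multiple of $\theta$, of absolute value at most $\Lambda$. Comparing the distance of two attached posts with an integer up to $M$ therefore amounts to comparing the distance of two pegs with a multiple of $\theta$ up to $3\Lambda$.

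Every post at most $M$ before $z$ is attached. It also lies after the $H$-th preceding peg, if that peg exists. Hence, if the gap after $z$ is not long, the labels determine $s_z$ exactly.

If the gap is long, the same argument determines the part of $s_z$ on the first progression. For each later post, all posts at most $M$ before it lie in the same gap. Two grid points that are $i$ steps apart have distance:

- exactly $i\theta$, if there is no seam between them;
- strictly between $i\theta$ and $(i+1)\theta$, if there is one seam;
- more than $M$, if there are two.

As $1/\theta$ is an integer, this determines the class of the distance. In particular, all posts of the middle progression that are more than $M$ after its start contribute the same factor $v$. So $s_z=uv^ku'$, where the labels determine $u,v,u'$, and $k\ge2^q$. Now apply (U1). ∎

*Proof of Proposition 5.* The code of $w^*$ is the concatenation of the words $s_z$. The $\equiv_q$-classes form a finite aperiodic monoid. By (U2), whether this concatenation belongs to $\mathrm{Code}_K(L)$ is an FO[<] property of the sequence of classes of the $s_z$.

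Relativise that sentence to the pegs, and express the classes through the labels by Lemma 11. By (1), the result defines $L$. It is an FO[<] sentence over MITL predicates, so (U3) turns it into an MITL formula. ∎

*Proof of Theorem 1.* If $L$ is definable in $\mathcal G$, it is definable in FO, and Propositions 1–3 give (C1)–(C3). Conversely, these conditions give an MITL formula by Proposition 5.

The algorithm has three steps.

1. Compute $N$ by Lemma 2, and test it for aperiodicity.
2. Decide (C3) by Proposition 4, obtaining $R$ and $n$.
3. Compute $K$ by Proposition 5, and test whether $\mathrm{Code}_K(L)$ is star-free.

If any test fails, $L$ is not FO-definable. Otherwise it is MITL-definable. In that case a formula $\psi$ can be found by enumeration, since $\psi$ defines $L$ exactly when $L(\psi)\cap L(\mathcal B)$ and $L(\neg\psi)\cap L(\mathcal A)$ are empty. ∎

## 7 Undecidability of Separation

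A formula *separates* two automata if it holds on all words of the first and on no word of the second. Theorem 1 decides separability when the two are complementary. The general problem behaves differently.

**Theorem 2.** *From a Minsky machine one can construct two deterministic timed automata such that:*

- *if the machine halts, an MITL formula separates them;*
- *if it does not halt, no FO sentence separates them.*

*Hence separability is undecidable for each of MITL, MTL, TPTL and FO.*

The proof rests on one observation. If a word shows two durations alternately, a formula can find the parity of their number provided that it can tell the two durations apart. So a pair of words that defeats the formula must pass an equality test on durations, which the automata themselves do not perform.

*Proof.* Add a counter that is incremented after every instruction. The counters, which start at zero, are now bounded iff the machine halts.

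*Designing the automata.* The letters are $b$, $\langle$, $\rangle$ and two separators. Take the first event to be at time 0. An automaton can store a *phase* in $[0,1)$: it resets a clock whenever the clock equals 1, and rejects if the clock exceeds 1.

Both automata store phase 0, and one phase $d$ for each counter. The value $c$ is meant to be represented by $d=2^{-c-1}$. The counter phases are initialised by an event at time $1/2$. Whether a phase equals $1/2$ is noted when the phase is stored, so zero tests take place in the finite control.

A *display* of the arc $(p,p')$, where $0\le p<p'<1$, is a factor $\langle\,b\cdots b\,\rangle$ that begins at time $i+p$ and ends at time $i+p'$, for some integer $i$. Its *length* is $p'-p$.

A *round* consists of at least two displays, which show two arcs alternately, with any number of $b$'s around them. An accepted word is a sequence of rounds, each introduced by a separator, that follows the control of the machine.

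- For an increment of a counter with phase $d$, the arcs are $(0,d')$ and $(d',d)$. Here $d'\in(0,d)$ is read from the first display.
- For a decrement, the arcs are $(0,d)$ and $(d,d')$. Here $d'\in(d,1)$ is read from the second display.
- In both cases, $d'$ becomes the new phase of the counter.
- The word ends with a *final round*, announced by the second separator. It may follow any increment, and its arcs are $(0,d')$ and $(0,d)$ for that increment.

All this can be checked deterministically. The automaton $\mathcal E$ also demands an even number of displays in every round. The automaton $\mathcal O$ demands an odd number in every round.

An increment or decrement is simulated correctly exactly when its two arcs have equal length. The arcs of the final round never have equal length.

*The machine halts.* Let its counters be bounded by $c_0$, and put $V=\{2^{-i}:1\le i\le c_0+2\}$. Consider the statement:

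> In some round, the lengths of the first and last display compare differently with some element of $V$.

The formulas $b\,\mathsf U_{(0,v)}\,\rangle$ and $b\,\mathsf U_{(0,v]}\,\rangle$ compare the length of a display with $v$. By (U3), the statement is therefore expressible in MITL. It is false on all words of $\mathcal O$, where the first and last displays of each round show the same arc.

In a word of $\mathcal E$, take the first round whose arcs have unequal lengths. The earlier rounds were correct, so $d$ and $d/2$ belong to $V$. For an increment, the two lengths lie on opposite sides of $d/2$. For a decrement or the final round, exactly one of them equals $d$. The first and last displays show different arcs, so the statement is true.

*The machine does not halt.* Let $\phi$ be an FO sentence, with $q$, $m$ and $R_\phi$ as in Section 4. The computation contains an increment whose old phase satisfies $d<1/(2m)$. Choose a multiple $P$ of $m$ such that $dP/2>2^q+1$, and such that all phases up to the end of that increment are multiples of $1/P$.

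Let $n$ be even and large. Build a word of $\mathcal E$ with $n$ displays per round, and a word of $\mathcal O$ with $n+1$. Both follow the correct computation through the chosen increment, and then perform the final round. Their events occur at all multiples of $1/P$ up to their end. Each display and separator has at least $n$ time units of $b$'s on both sides.

Consider a display of length $d$ in the final round, starting at time $t$. Shorten it to length $d/2$ by exchanging its closing letter with a $b$. Let $Q=(t,t+2d)$. For $n>R_\phi+1$, the stacks over $Q$ before and after this change are
$$\beta^{dP-1}\,\gamma\,\beta^{dP-1}\qquad\text{and}\qquad\beta^{dP/2-1}\,\gamma\,\beta^{3dP/2-1},$$
for two letters $\beta,\gamma$. By (U1) and Lemma 5, the change does not affect $\phi$. Make it for all such displays, in both words.

Now, within each round, all displays are the same untimed word. The two untimed words differ only in the lengths of long blocks of $b$'s and in the numbers of repeated displays.

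On words with delays exactly $1/P$, the sentence $\phi$ is equivalent to an FO[<] sentence whose rank depends only on $\phi$ and $P$. By (U1), the two words agree on this sentence when $n$ is large. So $\phi$ does not separate $\mathcal E$ from $\mathcal O$. ∎

## Appendix A. Weakly Monotonic Time

Now allow several consecutive events to share a time stamp. Theorem 2 carries over at once, since its automata can reject zero delays. Decidability reduces to the strictly monotonic case.

**Theorem 3.** *Let a language $L$ of weakly monotonic words be given by a complementary pair. For each of MITL, MTL, TPTL and FO, it is decidable whether $L$ is definable, and the answer is the same for all four.*

*Proof.* An *instant* of a word is a maximal factor of simultaneous events. For $u,v\in\Sigma^+$, put $u\approx v$ if replacing an instant $u$ by $v$ never changes membership in $L$.

Define profiles as in Lemma 2, except that $\nu$ may also assign the exact values $0,\dots,M$, and a clock has value 0 after a reset. Words with equal profiles are $\approx$-equivalent, and the words with a given profile form an effectively regular set. The relation $\approx$ is decidable by superposition. So its finitely many classes are effectively regular.

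Fix a representative of each class. Let $L'$ consist of the strictly monotonic words over the alphabet of classes that fall in $L$ when each letter is expanded into its representative. Composing transitions gives a complementary pair for $L'$.

Suppose that $L$ is defined by an FO sentence of rank $q$. An EF game played inside one instant shows that $u\equiv_q v$ implies $u\approx v$. So all classes are star-free. Also $L'$ is FO-definable, because each expansion has bounded length.

Conversely, suppose that all classes are star-free and $L'$ is FO-definable. By Theorem 1, $L'$ has an MITL formula. The first events of instants are defined by $\neg\mathsf P_{[0,\infty)}\top\vee(\bot\,\mathsf S_{(0,\infty)}\,\top)$. By (U3), the class of the instant starting at such an event is MITL-definable too. Relativising the formula for $L'$ to these events gives an MITL formula for $L$.

So $L$ is definable exactly when all classes are star-free and $L'$ is definable. Both conditions are decidable, by (U2) and Theorem 1. ∎
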